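\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\def \rr {\mathbb{R}}
\def \rn {\rr^n}
\def \huno {H_0^1(\Omega)}
\def \D {\mathcal{D}}
\def \eps {\epsilon}
\def \crit {2^{\star}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The Hardy-Schr\"odinger threshold by duality]{The Hardy-Schr\"odinger operator in low dimensions: A short proof of the mass criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study least energy solutions of $-\Delta u-\gamma|x|^{-2}u-\lambda u=|x|^{-s}u^{2^\star(s)-1}$ on a bounded domain containing $0$. Ghoussoub and Robert proved that in low dimensions the threshold $\lambda^*$ for their existence is positive, and they characterized it by the vanishing of a mass. Their theorem contains Druet's theorem on the three-dimensional Brezis-Nirenberg problem. We give a short proof of the full statement, with no pointwise blow-up analysis and no expansion around a bubble. We compare a minimizer with the whole-space potential of its nonlinear term. The dual Hardy-Sobolev inequality bounds the energy of their difference, and the limit of this bound says that the mass is nonnegative. A dilation then shows that it is zero.
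\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth bounded domain $\Omega\subset\rn$, $n\geq3$, with $0\in\Omega$, and parameters $\gamma<\frac{(n-2)^2}{4}$ and $0\le s<2$. Put $p:=\frac{2(n-s)}{n-2}$, $\crit:=\frac{2n}{n-2}$ and $L_\gamma:=-\Delta-\gamma|x|^{-2}$, and let $\lambda_1$ be the first Dirichlet eigenvalue of $L_\gamma$ on $\Omega$. For $\lambda<\lambda_1$, the least energy solutions of
$$L_\gamma u-\lambda u=\frac{u^{p-1}}{|x|^s}\ \hbox{ and }\ u>0\ \hbox{ in }\Omega\setminus\{0\},\qquad u=0\ \hbox{ on }\partial\Omega,$$
correspond to the minimizers for
$$\mu_{\gamma,s,\lambda}(\Omega):=\inf_{u\in\huno\setminus\{0\}}\frac{E_\lambda(u)}{\|u\|_*^2},$$
where
$$E_\lambda(u):=\int\Big(|\nabla u|^2-\frac{\gamma}{|x|^2}u^2-\lambda u^2\Big)dx\quad\hbox{and}\quad\|u\|_*:=\Big(\int\frac{|u|^p}{|x|^s}\,dx\Big)^{1/p}.$$
Their existence is governed by the threshold
$$\lambda^*:=\sup\{\lambda;\ \mu_{\gamma,s,\lambda}(\Omega)=\mu_{\gamma,s,0}(\rn)\}.$$

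For $\gamma=s=0$, Brezis-Nirenberg \cite{bn} showed that $\lambda^*=0$ if $n\ge4$ and that $\lambda^*>0$ if $n=3$. In the latter case, Brezis \cite{b} conjectured that minimizers exist exactly when the Robin function is positive somewhere. Sufficiency comes from the test functions of Schoen \cite{schoen}, and necessity was proved by Druet \cite{d}. Jannelli \cite{j} found that the Hardy potential creates such a low dimensional regime for every $n$, and he treated the ball. General domains were treated by Ghoussoub-Robert \cite{gr}, who distinguish two low dimensional situations:
\begin{itemize}
\item[(T)] the {\it truly singular case}: $s>0$ or $\gamma>0$, with $\frac{(n-2)^2}{4}-1<\gamma<\frac{(n-2)^2}{4}$;
\item[(M)] the {\it merely singular case}: $s=0$ and $\gamma\le0$, with $n=3$.
\end{itemize}

Each case has its own mass, defined for $\lambda<\lambda_1$. In case (T), set $\beta_\pm:=\frac{n-2}{2}\pm\sqrt{(n-2)^2/4-\gamma}$. Up to a factor, $L_\gamma H=\lambda H$ has exactly one solution $H\in C^\infty(\overline\Omega\setminus\{0\})$ that is positive in $\Omega\setminus\{0\}$ and vanishes on $\partial\Omega$. The {\it Hardy-singular mass} $m_{\gamma,\lambda}(\Omega)$ is defined by
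\begin{equation}\label{def:m}
H(x)=|x|^{-\beta_+}+m_{\gamma,\lambda}(\Omega)|x|^{-\beta_-}+o(|x|^{-\beta_-})\quad\hbox{as }x\to0.
\end{equation}
In case (M), let $H$ be $4\pi$ times the Dirichlet Green function of $L_\gamma-\lambda$ with pole $a\in\Omega\setminus\{0\}$. One writes
\begin{equation}\label{def:R}
H(x)=|x-a|^{-1}+R_{\gamma,\lambda}(\Omega,a)+o(1)\quad\hbox{as }x\to a,
\end{equation}
and $R_{\gamma,\lambda}(\Omega):=\sup_{a\in\Omega\setminus\{0\}}R_{\gamma,\lambda}(\Omega,a)$. Both definitions are justified in Section \ref{sec:mass}. Our purpose is to give a simple proof of the main result of \cite{gr}, which is Theorem 3 there.

\begin{theorem}\label{main} {\rm\bf (Ghoussoub-Robert)} Assume {\rm (T)} or {\rm (M)}.
\begin{enumerate}[i)]
\item We have $\lambda^*>0$. The infimum $\mu_{\gamma,s,\lambda}(\Omega)$ is achieved if $\lambda>\lambda^*$, and it is not achieved if $\lambda<\lambda^*$.
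\item In case {\rm (T)}, if $\mu_{\gamma,s,\lambda^*}(\Omega)$ is not achieved, then $m_{\gamma,\lambda^*}(\Omega)=0$ and
$$\lambda^*=\sup\{\lambda<\lambda_1;\ m_{\gamma,\lambda}(\Omega)\le0\}.$$
\item In case {\rm (M)}, $\mu_{\gamma,0,\lambda^*}(\Omega)$ is not achieved, and
$$\lambda^*=\sup\{\lambda<\lambda_1;\ R_{\gamma,\lambda}(\Omega)\le0\}.$$
\end{enumerate}
\end{theorem}

The difficulty is to show that the mass vanishes when the minimizers lose compactness as $\lambda\downarrow\lambda^*$. The proof in \cite{gr}, modelled on \cite{d}, consists of two separate blow-up analyses. It bounds the minimizers pointwise by a bubble, using two-sided estimates for the Green function of $L_\gamma-\lambda$, and then applies Pohozaev identities. In case (M), further rescalings exclude concentration at $0$ and on $\partial\Omega$. Angeloni-Esposito \cite{ae} also use the pointwise method for the quasilinear problem. For $\gamma=s=0$, Esposito \cite{e} gave a simpler proof based on integral estimates, which was refined by Frank-K\"onig-Kova\v{r}\'{\i}k \cite{fkk}. It splits a minimizer into a projected bubble and a remainder, uses the nondegeneracy of the bubble, and expands the energy.

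The proof below uses none of these tools. Take $\gamma=s=0$ and $n=3$ for illustration. Let $u\ge0$ be a minimizer with $\|u\|_6=1$, and let $v$ solve $-\Delta v=\mu_{0,0,\lambda}(\Omega)u^5$ on all of $\rr^3$. The dual form of Sobolev's inequality gives
$$\lambda\int_\Omega u^2\,dx-\int_{\rr^3}|\nabla(u-v)|^2\,dx\ge0.$$
If $v$ is replaced by $|x-a|^{-1}$, the maximum of the left-hand side over $u$ is $4\pi$ times the mass at $a$. It therefore suffices to divide by $\|u\|_2^2$ and pass to the limit. This requires only compactness in $L^2$, which is what the low dimension provides. The same inequality keeps $a$ away from $\partial\Omega$, and away from $0$ when $\gamma<0$ in case (M). In case (T), we do not even need extremals for $\mu_{\gamma,s,0}(\rn)$.

Several ingredients have a history. The duality goes back to Lieb \cite{lieb}. Dolbeault-Jankowiak \cite{dj} expanded the same square on $\rn$ to compare the deficits in the Sobolev and Hardy-Littlewood-Sobolev inequalities. A variational formula for the mass on closed manifolds is due to Hermann-Humbert \cite{hh}. Division by the $L^2$ norm is familiar from work on best constants, such as \cite{dd}. The non-attainment in (iii) is Druet's argument \cite{d}, which we reproduce.

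No result of \cite{gr} is used. Besides Hardy's inequality and standard linear elliptic theory, we rely on the Brezis-Lieb lemma and Hersch's lemma, both recalled where needed, and on the theorem of Aubin and Talenti \cite{a,t}: the best Sobolev constant $S_n=\inf\|\nabla u\|_2^2/\|u\|_{\crit}^2$ is achieved by the functions $(\eps^2+|x-a|^2)^{1-n/2}$, and $S_3=\frac34|\mathbb{S}^3|^{2/3}$.

\section{Notation and standard facts}

We treat the two cases together. Set $\gamma_0:=\gamma$ in case (T) and $\gamma_0:=0$ in case (M), and let
$$L:=L_{\gamma_0},\qquad Q(u,v):=\int_{\rn}\Big(\nabla u\cdot\nabla v-\frac{\gamma_0}{|x|^2}uv\Big)dx,\qquad V_\lambda:=\lambda-\frac{\gamma_0-\gamma}{|x|^2}\le\lambda.$$
With $Q(u):=Q(u,u)$, we have $E_\lambda(u)=Q(u)-\int V_\lambda u^2\,dx$. By Hardy's inequality, $Q$ is an equivalent scalar product on $\D:=D^{1,2}(\rn)$, and $E_\lambda$ is coercive on $\huno$ for $\lambda<\lambda_1$. We identify $\huno$ with the space of functions in $\D$ that vanish outside $\Omega$. Test functions vanishing near a given point are dense in both spaces. H\"older's inequality gives
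\begin{equation}\label{holder}
\|u\|_*^p\le\big\|u/|x|\big\|_2^{s}\,\|u\|_{\crit}^{p-s},
\end{equation}
so that $S:=\inf_{u\in\D\setminus\{0\}}Q(u)/\|u\|_*^2$ is positive. We write $\mu_\lambda:=\mu_{\gamma,s,\lambda}(\Omega)$.

The set of {\it poles} is $P:=\{0\}$ in case (T). In case (M), it is $P:=\Omega\setminus\{0\}$ if $\gamma<0$, and $P:=\Omega$ if $\gamma=0$. Near a pole $a$ the potential $V_\lambda$ is bounded, and the dilations
\begin{equation}\label{dil}
u^t(x):=t^{\frac{n-2}{2}}u(a+t(x-a)),\qquad t>0,
\end{equation}
preserve $Q$ and $\|\cdot\|_*$. Finally, put
$$\nu:=\sqrt{\tfrac{(n-2)^2}{4}-\gamma_0}\in(0,1),\qquad\beta_\pm:=\tfrac{n-2}{2}\pm\nu,\qquad\Gamma_a(x):=|x-a|^{-\beta_+}.$$
Here and below, $a=0$ in case (T). The functions $|x-a|^{-\beta_\pm}$ solve $Lu=0$ in $\rn\setminus\{a\}$. The function $\Gamma_a$ is not in $L^{\crit}$ near $a$, but it is in $L^2_{loc}(\rn)$ because $\nu<1$.

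A {\it cut-off at $a$} is a function $\eta=1-\chi$, where $\chi\in C^\infty_c(\rn)$, $0\le\chi\le1$, and $\chi=1$ near $a$. Note that $\eta\Gamma_a\in\D$. We shall use the identity
\begin{equation}\label{loc}
Q(\eta u)=Q(u,\eta^2u)+\int|\nabla\eta|^2u^2\,dx
\end{equation}
for cut-offs and for other multipliers $\eta$. The next lemma is classical; see \cite{bn}, where the existence argument is credited to Lieb.

\begin{lem}\label{lem:std}
We have $\mu_\lambda\le S=\mu_{\gamma,s,0}(\rn)$, with equality if and only if $\lambda\le\lambda^*$, and $0\le\lambda^*<\lambda_1$. The infimum $\mu_\lambda$ is achieved if $\lambda>\lambda^*$. It is not achieved if $\lambda<\lambda^*$ or if $\lambda=0$.
\end{lem}

\begin{proof}
Testing with $u^t$, where $u\in C_c^\infty(\rn)$ and $t\to\infty$, gives $\mu_\lambda\le S$. Since $V_0\le0$, we also have $S\le\mu_{\gamma,s,0}(\rn)\le\mu_0$. As $\|u\|_2\le C\|u\|_*$ on $\huno$, the nonincreasing function $\lambda\mapsto\mu_\lambda$ is Lipschitz and vanishes at $\lambda_1$. This proves the first sentence.

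If $\lambda<\lambda^*$, then $E_\lambda(u)>E_{\lambda^*}(u)\ge S\|u\|_*^2$ for $u\neq0$, so there is no minimizer. If $u$ were a minimizer for $\mu_0$, then $|u|$ would be an extremal for $S$, hence a nonnegative supersolution of $L$ on $\rn$. As it vanishes outside $\Omega$, this contradicts the strong maximum principle.

If $\lambda>\lambda^*$, take a minimizing sequence with $\|u_k\|_*=1$ that converges weakly and a.e.\ to $u$, and put $b:=\|u\|_*\le1$. The Brezis-Lieb lemma \cite{bl} states that $\|u_k-u\|_*^p\to1-b^p$. Since $E_\lambda(u_k)=E_\lambda(u)+E_0(u_k-u)+o(1)$, we get
$$\mu_\lambda\ge E_\lambda(u)+S(1-b^p)^{2/p}\ge\mu_\lambda b^2+S(1-b^2).$$
As $\mu_\lambda<S$, this forces $b=1$, and $u$ is a minimizer.
\end{proof}

\section{A variational formula for the mass of a domain}\label{sec:mass}

For $u$ vanishing outside $\Omega$ and $v$ such that $u-v\in\D$, set
$$F_\lambda(u,v):=\int_\Omega V_\lambda u^2\,dx-Q(u-v).$$
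Neither $u$ nor $v$ is required to have finite energy. For $a\in P$ and $\lambda<\lambda_1$, define
$$M_\lambda(a):=\sup_{h\in\mathcal{A}_a}F_\lambda(h,\Gamma_a),\qquad\mathcal{A}_a:=\{h;\ h-\Gamma_a\in\D\hbox{ and }h=0\hbox{ outside }\Omega\}.$$
We have $\mathcal{A}_a=\chi\Gamma_a+\huno$, where $1-\chi$ is a cut-off at $a$ and $\chi$ is supported in a ball of $\Omega$ on which $V_\lambda$ is bounded.

\begin{proposition}\label{prop:mass}
The masses in \eqref{def:m} and \eqref{def:R} are well defined, and
$$M_\lambda(0)=2\nu|\mathbb{S}^{n-1}|\,m_{\gamma,\lambda}(\Omega)\ \hbox{ in case {\rm (T)}},\qquad\sup_{a\in P}M_\lambda(a)=4\pi R_{\gamma,\lambda}(\Omega)\ \hbox{ in case {\rm (M)}}.$$
For each $a\in P$, the function $\lambda\mapsto M_\lambda(a)$ is strictly increasing, and $M_0(a)<0$.
\end{proposition}

\begin{proof}
{\bf Step 1: The maximizer.} On $\huno$, the map $\varphi\mapsto F_\lambda(\chi\Gamma_a+\varphi,\Gamma_a)$ is the sum of $-E_\lambda$ and a continuous affine functional. Hence there is a unique maximizer $H=\Gamma_a+w\in\mathcal A_a$, and
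\begin{equation}\label{EL}
Q(w,\varphi)=\int_\Omega V_\lambda H\varphi\,dx\quad\hbox{for all }\varphi\in\huno.
\end{equation}
Neither $H$ nor $w$ is identically zero. Therefore $M_0(a)<0$, and for $\lambda<\lambda'<\lambda_1$ we have $M_{\lambda'}(a)\ge M_\lambda(a)+(\lambda'-\lambda)\|H\|_2^2>M_\lambda(a)$.

\smallskip\noindent{\bf Step 2: Its behavior at the pole.} Write $r=|x-a|$. We check that $H$ is the function of \eqref{def:m} or \eqref{def:R}, and that for some $m\in\rr$,
\begin{equation}\label{exp:w}
w=mr^{-\beta_-}+o(r^{-\beta_-})\quad\hbox{as }r\to0.
\end{equation}
In case (M), \eqref{EL} says that $(L_\gamma-\lambda)H=4\pi\delta_a$, so $H/4\pi$ is the Green function. Near $a$ we have $-\Delta w=V_\lambda H\in L^2$, so $w$ is continuous there because $n=3$. This is \eqref{exp:w}, since $\beta_-=0$.

In case (T), $H$ is smooth on $\overline\Omega\setminus\{0\}$ and solves $LH=\lambda H$ there. Its negative part satisfies $H^-\le|w|\in L^{\crit}$, so Lemma \ref{lem:sing} of the Appendix applies. The coefficient $c_1$ in that lemma is $1$ because $w\in L^{\crit}$, and \eqref{exp:w} follows. In particular $H>0$ near $0$, so $H^-\in\huno$, and testing the equation with $H^-$ gives $E_\lambda(H^-)=0$. Thus $H\ge0$, and $H>0$ by the strong maximum principle. If $H'$ is another positive solution vanishing on $\partial\Omega$, then Lemma \ref{lem:sing} gives $H'-cH\in\huno$ for some $c$, and coercivity gives $H'=cH$.

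\smallskip\noindent{\bf Step 3: The maximum.} For small $\eps>0$, let $T:=\min\{r^{-\beta_+},\eps^{-2\nu}r^{-\beta_-}\}\in\D$. Then $w+T=H-(\Gamma_a-T)$ lies in $\huno$, and inserting it in \eqref{EL} gives
$$M_\lambda(a)=\int_\Omega V_\lambda H^2\,dx-Q(w)=Q(w,T)+\int_{B_\eps(a)}V_\lambda H(\Gamma_a-T)\,dx.$$
The last integral tends to $0$ with $\eps$, since $H\Gamma_a\in L^1$. Moreover $LT=0$ for $r\notin\{0,\eps\}$, and $\partial_rT$ drops by $2\nu\eps^{-\beta_+-1}$ at $r=\eps$. By \eqref{exp:w},
$$Q(w,T)=2\nu\eps^{-\beta_+-1}\int_{\partial B_\eps(a)}w\,d\sigma\longrightarrow2\nu|\mathbb{S}^{n-1}|\,m.$$
Hence $M_\lambda(a)=2\nu|\mathbb{S}^{n-1}|\,m$. In case (M) the constant is $4\pi$.

When $\gamma=s=0$, the set $P$ contains $0$, which the definition of $R_{\gamma,\lambda}(\Omega)$ omits. This does not change the supremum. Indeed, near $0$ the function $M_\lambda$ is the supremum over $\varphi\in\huno$ of the continuous functions $a\mapsto F_\lambda(\chi(\cdot-a)\Gamma_a+\varphi,\Gamma_a)$, so it is lower semicontinuous.
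\end{proof}

\section{The dual inequality and an upper bound for the mass}

For $v\in\D$, the deficit in the dual Hardy-Sobolev inequality is
$$d(v):=\sup_{u\in\D}\big\{2Q(u,v)-S\|u\|_*^2\big\}-Q(v)\in[0,+\infty].$$
It is nonnegative (take $u=v$), homogeneous of degree $2$, and invariant under the dilations \eqref{dil}. Suppose that $Lv=\mu|x|^{-s}u^{p-1}$ on $\rn$, where $u\ge0$, $\|u\|_*=1$ and $0\le\mu\le S$. Then $Q(\varphi,v)\le\mu\|\varphi\|_*$ for all $\varphi\in\D$ by H\"older's inequality, and so
\begin{equation}\label{d:up}
d(v)\le\frac{\mu^2}{S}-Q(v)\le\mu-Q(v).
\end{equation}
In particular, $d$ vanishes on nonnegative extremals for $S$. The link with $F_\lambda$ is obtained by expanding the square:
\begin{equation}\label{square}
F_\lambda(u,v)=2Q(u,v)-E_\lambda(u)-Q(v)\quad\hbox{for }u\in\huno\hbox{ and }v\in\D.
\end{equation}

We write $v_k\xrightarrow{a}v$ when $v_k\to v$ in $L^2_{loc}(\rn)$ and $\eta v_k\to\eta v$ in $\D$ for every cut-off $\eta$ at $a$.

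\begin{proposition}\label{prop:upper}
Let $a\in P$ and $v_k\in\D$. If $v_k\xrightarrow{a}\Gamma_a$, then
$$M_{\lambda^*}(a)\le\liminf_{k\to\infty}d(v_k).$$
In case {\rm (M)}, it follows that $M_{\lambda^*}(a)\le0$ for all $a\in P$.
\end{proposition}

\begin{proof}
Fix $\varphi\in\huno$, and take $\chi$ as in Section \ref{sec:mass}. Since $E_{\lambda^*}\ge S\|\cdot\|_*^2$ on $\huno$, identity \eqref{square} gives
$$d(v_k)\ge F_{\lambda^*}(\chi v_k+\varphi,v_k)=\int_\Omega V_{\lambda^*}(\chi v_k+\varphi)^2\,dx-Q\big(\varphi-(1-\chi)v_k\big).$$
The right-hand side tends to $F_{\lambda^*}(\chi\Gamma_a+\varphi,\Gamma_a)$. Now take the supremum over $\varphi$.

In case (M), the extremals $v_k=(k^{-2}+|x-a|^2)^{-1/2}$ satisfy $d(v_k)=0$, and $v_k\xrightarrow{a}\Gamma_a$ by dominated convergence.
\end{proof}

\section{Loss of compactness and vanishing of the mass}

This section is devoted to the following statement, which replaces the blow-up analysis.

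\begin{proposition}\label{prop:zero}
If $\mu_{\lambda^*}$ is not achieved, then $M_{\lambda^*}(a)=0$ for some $a\in P$.
\end{proposition}

We pass to subsequences without further mention. Take $\lambda_k\in(\lambda^*,\lambda_1)$ with $\lambda_k\to\lambda^*$, so that $\mu_k:=\mu_{\lambda_k}\in(0,S)$ tends to $S$. By Lemma \ref{lem:std} there are minimizers $u_k\ge0$ with $\|u_k\|_*=1$. They are bounded in $\huno$ and solve
\begin{equation}\label{eq:uk}
Lu_k=V_{\lambda_k}u_k+\mu_k|x|^{-s}u_k^{p-1}\quad\hbox{in }\Omega.
\end{equation}
Their weak limit $u$ solves the limiting equation, whence $E_{\lambda^*}(u)=S\|u\|_*^p\le S\|u\|_*^2$. Since $\mu_{\lambda^*}$ is not achieved, $u=0$. Therefore $\eps_k:=\|u_k\|_2\to0$. Define
$$h_k:=\frac{u_k}{\eps_k},\qquad f_k:=\mu_k\eps_k^{p-2}\,\frac{h_k^{p-1}}{|x|^s}.$$
Let $v_k\in\D$ solve $Lv_k=f_k$ on $\rn$, and set $w_k:=h_k-v_k$. Testing with $v_k^-$ shows that $v_k\ge0$.

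We have $Q(u_k,\eps_kv_k)=\mu_k=E_{\lambda_k}(u_k)$. Hence \eqref{d:up} and \eqref{square} give
$$d(\eps_kv_k)\le\mu_k-Q(\eps_kv_k)=F_{\lambda_k}(u_k,\eps_kv_k).$$
Dividing by $\eps_k^2$, we obtain the key inequality
\begin{equation}\label{key}
0\le d(v_k)\le F_{\lambda_k}(h_k,v_k)=\lambda_k-(\gamma_0-\gamma)\int_\Omega\frac{h_k^2}{|x|^2}\,dx-Q(w_k).
\end{equation}
In particular, $(w_k)$ is bounded in $\D$. To pass to the limit in \eqref{key}, we need one more fact.

\begin{lem}\label{lem:compact}
There is a point $a\in\overline\Omega$, with $a=0$ in case {\rm (T)}, such that $(\eta h_k)$ is bounded in $\huno$ for every cut-off $\eta$ at $a$. Moreover, $(h_k)$ is relatively compact in $L^2(\Omega)$.
\end{lem}

Given the first assertion and Rellich's theorem, the second one only requires that $\int_{B_r(a)}h_k^2\,dx\to0$ as $r\to0$, uniformly in $k$. In both cases we start from the inequality
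\begin{equation}\label{cacc}
Q(\eta h_k)\le\int_\Omega\big(|\nabla\eta|^2+\lambda_k\eta^2\big)h_k^2\,dx+S\int_\Omega\frac{u_k^{p-2}(\eta h_k)^2}{|x|^s}\,dx,
\end{equation}
which follows from \eqref{loc} and \eqref{eq:uk}. It holds for every smooth $\eta$ and, by Hardy's inequality, for $\eta=|x|^\alpha$ with $\alpha>0$. By H\"older's inequality, the last integral is at most $\|u_k\mathbf{1}_{\{\eta\neq0\}}\|_*^{p-2}\|\eta h_k\|_*^2$.

\subsection{Proof of Lemma \ref{lem:compact} in the truly singular case}
There are $\theta<1$ and $C>0$ such that
$$S\|\varphi\|_*^2\le\theta\|\nabla\varphi\|_2^2+C\big\|\varphi/|x|\big\|_2^2\quad\hbox{for all }\varphi\in\D.$$
For $s>0$, this follows from \eqref{holder} and the inequalities of Sobolev and Young. For $s=0$ we have $\gamma>0$, so testing $Q$ with a Sobolev extremal gives $S<S_n$, and we take $\theta=S/S_n$.

Fix $\alpha\in(\nu,1)$ and put $\varphi_k:=|x|^\alpha h_k$. With $\eta=|x|^\alpha$, inequality \eqref{cacc} now yields $\|\nabla\varphi_k\|_2\le C\|\varphi_k/|x|\|_2$. On the other hand, H\"older's inequality gives
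$$\big\|\varphi_k/|x|\big\|_2\le\|\varphi_k\|_{\crit}^{\frac{n}{n+2}}\,I_k^{\frac{2}{n+2}},\qquad\hbox{where }I_k:=\int_\Omega|x|^{\alpha-\frac{n+2}{2}}h_k\,dx.$$
With Sobolev's inequality, we conclude that $\|\nabla\varphi_k\|_2\le CI_k$.

To bound $I_k$, let $\psi:=\chi|x|^{\alpha-\frac{n-2}{2}}\in\huno$, with $\chi$ as in Section \ref{sec:mass}. Then
$$L\psi=-(\alpha^2-\nu^2)|x|^{\alpha-\frac{n+2}{2}}+O(1)\quad\hbox{in }\Omega\setminus\{0\}.$$
Since $|x|L\psi\in L^2(\Omega)$, we may integrate by parts. As $\psi\ge0$ and $Lh_k\ge0$ in $\Omega$, we get
$$0\le Q(h_k,\psi)=\int_\Omega h_kL\psi\,dx\le-(\alpha^2-\nu^2)I_k+C\|h_k\|_2.$$
So $(I_k)$ is bounded, and $(\varphi_k)$ is bounded in $\huno$. This proves the first assertion with $a=0$. Finally, by Hardy's inequality,
$$\int_{B_r(0)}h_k^2\,dx\le r^{2-2\alpha}\big\|\varphi_k/|x|\big\|_2^2\le Cr^{2-2\alpha},$$
which proves the second.\qed

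\subsection{Proof of Lemma \ref{lem:compact} in the merely singular case}
We locate the point $a$ as in Lions \cite{lions}. The measures $u_k^6\,dx$ converge weakly to a probability measure $\tau$ on $\overline\Omega$. Multiply \eqref{cacc} by $\eps_k^2$, apply Sobolev's inequality on the left, and let $k\to\infty$. This gives
$$\Big(\int\eta^6\,d\tau\Big)^{1/3}\le\int\eta^2\,d\tau\quad\hbox{for all smooth }\eta.$$
By the equality case of Jensen's inequality, each $\eta^2$ is constant $\tau$-a.e. Hence $\tau=\delta_a$ for some $a\in\overline\Omega$. If $\eta$ is a cut-off at $a$, the last term of \eqref{cacc} is therefore $o(1)Q(\eta h_k)$, and $Q(\eta h_k)$ is bounded.

Next, $v_k=(4\pi|x|)^{-1}*f_k$, so $v_k\ge(4\pi\operatorname{diam}\Omega)^{-1}\|f_k\|_1$ in $\Omega$. Since $v_k=h_k-w_k$ is bounded in $L^2(\Omega)$, the sequence $(f_k)$ is bounded in $L^1$. As $|x|^{-1}\in L^{5/2}_{loc}(\rr^3)$, it follows that $(v_k)$ is bounded in $L^{5/2}(\Omega)$, and so is $(h_k)$. Thus $\int_{B_r(a)}h_k^2\,dx\le Cr^{3/5}$.\qed

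\subsection{Proof of Proposition \ref{prop:zero}}
We may assume that $h_k\to h$ in $L^2$, where $\|h\|_2=1$ and $h=0$ outside $\Omega$, and that $w_k\rightharpoonup w$ in $\D$. Then $v_k\to v:=h-w\ge0$ in $L^2_{loc}(\rn)$.

\smallskip\noindent{\bf Step 1: We have $v_k\xrightarrow{a}c\Gamma_a$ for some constant $c$.} Let $\eta$ be a cut-off at $a$, and let $\tilde\eta$ be another one, equal to $1$ on the support of $\eta$. By Lemma \ref{lem:compact},
$$\Big|\int f_k\eta\varphi\,dx\Big|\le S\eps_k^{p-2}\|\tilde\eta h_k\|_*^{p-1}\|\varphi\|_*\le C\eps_k^{p-2}Q(\varphi)^{1/2}\quad\hbox{for all }\varphi\in\D.$$
Hence $Lv=0$ in $\rn\setminus\{a\}$. Moreover, \eqref{loc} applied to $z=v_k-v_l$ gives
$$Q(\eta z)=\int(f_k-f_l)\eta^2z\,dx+\int|\nabla\eta|^2z^2\,dx\le o(1)Q(\eta z)^{1/2}+o(1)$$
as $k,l\to\infty$. So $(\eta v_k)$ is a Cauchy sequence in $\D$, and $v_k\xrightarrow{a}v$. By Lemma \ref{lem:sing}, there is a constant $c$ such that $v-c\Gamma_a$ is in $H^1$ near $a$, hence in $\D$. This function is annihilated by $L$ outside one point, so it is zero.

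\smallskip\noindent{\bf Step 2: The point $a$ is a pole and $M_{\lambda^*}(a)\ge0$.} We now have $h=c\Gamma_a+w$. Lower semicontinuity in \eqref{key} gives
\begin{equation}\label{limit}
0\le\limsup_{k\to\infty}d(v_k)\le\lambda^*-(\gamma_0-\gamma)\int_\Omega\frac{h^2}{|x|^2}\,dx-Q(w)=F_{\lambda^*}(h,c\Gamma_a),
\end{equation}
where the integral term is absent if $\gamma=\gamma_0$. If $c=0$, then $h=w\in\huno$ and the right-hand side is $-E_{\lambda^*}(h)<0$. So $c\neq0$.

In case (T) we already know that $a\in P$. Consider case (M). If $a\in\partial\Omega$, then $w=-c|x-a|^{-1}$ on an exterior cone at $a$, which contradicts $w\in L^6$. If $\gamma<0$, then $h/|x|\in L^2$ by \eqref{limit}, and $w/|x|\in L^2$ by Hardy's inequality. Hence $\Gamma_a/|x|\in L^2$, which excludes $a=0$. So $a\in P$ here too.

Thus $h/c\in\mathcal{A}_a$, and \eqref{limit} yields
\begin{equation}\label{final}
0\le\limsup_{k\to\infty}d(v_k/c)\le M_{\lambda^*}(a).
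\end{equation}

\smallskip\noindent{\bf Step 3: Dilation.} The dilation \eqref{dil} maps $\Gamma_a$ to $t^{-\nu}\Gamma_a$, so $t^\nu v_k^t/c\xrightarrow{a}\Gamma_a$ for each $t>0$. Proposition \ref{prop:upper}, the invariance of $d$ and \eqref{final} give
$$0\le M_{\lambda^*}(a)\le t^{2\nu}\liminf_{k\to\infty}d(v_k/c)\le t^{2\nu}M_{\lambda^*}(a).$$
Taking $t<1$, we conclude that $M_{\lambda^*}(a)=0$.\qed

\section{Proof of Theorem \ref{main}}

\noindent{\bf Part (i).} By Lemma \ref{lem:std}, we only have to exclude $\lambda^*=0$. In that case $\mu_{\lambda^*}$ is not achieved, and Proposition \ref{prop:zero} gives a pole with $M_0(a)=0$. This contradicts Proposition \ref{prop:mass}.

\medskip\noindent{\bf Part (ii).} Propositions \ref{prop:mass} and \ref{prop:zero} give $m_{\gamma,\lambda^*}(\Omega)=0$. The formula for $\lambda^*$ follows because the mass is strictly increasing in $\lambda$.

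\medskip\noindent{\bf Part (iii).} We first show, following Druet \cite{d}, that $\mu_{\lambda^*}=S=S_3$ is not achieved. Suppose that $u\ge0$ is a minimizer with $\int u^6\,dx=1$. Hersch's lemma \cite{hersch,ly} states that every absolutely continuous probability measure on $\mathbb{S}^3\subset\rr^4$ is mapped by some M\"obius transformation to a measure with barycenter $0$. Composing with the inverse stereographic projection, we get a conformal diffeomorphism $\Phi$ from $\rr^3$ onto $\mathbb{S}^3$ minus a point, such that $\int u^6\Phi_i\,dx=0$ for $1\le i\le4$.

By \eqref{loc} and the equation satisfied by $u$, as $t\to0$,
\begin{align*}
E_{\lambda^*}\big((1+t\Phi_i)u\big)&=S+t^2\int_\Omega\big(Su^6\Phi_i^2+u^2|\nabla\Phi_i|^2\big)dx,\\
S\|(1+t\Phi_i)u\|_6^2&=S+5St^2\int_\Omega u^6\Phi_i^2\,dx+O(t^3).
\end{align*}
Minimality gives $4S\int u^6\Phi_i^2\,dx\le\int u^2|\nabla\Phi_i|^2\,dx$. We sum over $i$ and use $\sum_i|\nabla\Phi_i|^2=3J^{2/3}$, where $J>0$ is the Jacobian of $\Phi$. H\"older's inequality then yields the contradiction
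$$4S\le3\int_\Omega u^2J^{2/3}\,dx\le3\Big(\int_\Omega J\,dx\Big)^{2/3}<3|\mathbb{S}^3|^{2/3}=4S.$$

Proposition \ref{prop:zero} now provides a pole $a$ with $M_{\lambda^*}(a)=0$. By Proposition \ref{prop:mass}, we have $4\pi R_{\gamma,\lambda}(\Omega)\ge M_\lambda(a)>0$ for $\lambda^*<\lambda<\lambda_1$. By Proposition \ref{prop:upper}, we have $R_{\gamma,\lambda^*}(\Omega)\le0$. This proves the formula for $\lambda^*$ and completes the proof of Theorem \ref{main}.\qed

\medskip We close with two by-products, which are not needed for Theorem \ref{main}.

\begin{remark}
In case (T) with $\gamma\ge0$, the functions $v_k=(k^{-1}|x|^{\kappa\beta_-}+|x|^{\kappa\beta_+})^{-1/\kappa}$, where $\kappa=\frac{2-s}{n-2}$, are extremals for $S$ \cite{cc}, and $v_k\xrightarrow{0}\Gamma_0$. Proposition \ref{prop:upper} then gives $m_{\gamma,\lambda^*}(\Omega)\le0$ with no further hypothesis. So a positive mass implies the existence of a minimizer, as shown in \cite[Section 4]{gr} by an energy expansion.
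\end{remark}

\begin{remark}
It is conjectured in \cite{gr} that $\mu_{\lambda^*}$ is never achieved. In fact, the hypothesis in (ii) cannot be dropped. Start with $n=3$, $s=\gamma=0$, and fix $\lambda\in(\lambda^*,\lambda_1)$. The maximizer $H$ for $M_0(a)$ satisfies $0\le H\le\Gamma_a$. By \eqref{EL},
$$F_\lambda(H+\varphi,\Gamma_a)=M_0(a)+\lambda\|H+\varphi\|_2^2-Q(\varphi)\le C-\int_{\rr^3\setminus\Omega}|\nabla\Gamma_a|^2\,dx,$$
with $C$ independent of $a\in\Omega$ and $\varphi\in\huno$. Hence $M_\lambda(a)\to-\infty$ as $a\to\partial\Omega$, and we can translate $\Omega$ so that $M_\lambda(0)<0$.

Now let $\gamma>0$ be small, which puts us in case (T). By Hardy's inequality, $\mu_\lambda$, $S$ and $\lambda_1$ depend continuously on $\gamma$. So do the coefficients, in norm, of the uniformly concave quadratic functional $\varphi\mapsto F_\lambda(\chi\Gamma_0+\varphi,\Gamma_0)$. We therefore still have $\lambda^*<\lambda<\lambda_1$ and $M_\lambda(0)<0$. Thus $m_{\gamma,\lambda^*}(\Omega)<0$, and by (ii), $\mu_{\lambda^*}$ is achieved.
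\end{remark}

\section*{Appendix: Isolated singularities of $Lu=\lambda u$}

The following B\^ocher-type lemma is proved by separation of variables. Recall that $0<\nu<1$, and write $r=|x-a|$.

\begin{lem}\label{lem:sing}
Let $\lambda\in\rr$, and let $H$ solve $LH=\lambda H$ in a punctured ball centered at $a$, with $H^-\in L^{\crit}$. Then there are $c_1,c_2\in\rr$ such that
$$H=c_1r^{-\beta_+}+c_2r^{-\beta_-}+\rho,\qquad|\rho|+r|\nabla\rho|=O(r^{2-\frac n2})\quad\hbox{as }r\to0.$$
In particular, $\rho=o(r^{-\beta_-})$, and $H-c_1\Gamma_a$ is in $H^1$ near $a$.
\end{lem}

\begin{proof}
Expand $r^{\frac{n-2}{2}}H=\sum_{j\ge0}y_j(r)Y_j$ in orthonormal spherical harmonics, with eigenvalues $\sigma_0=0$ and $\sigma_j\ge n-1\ge2$ for $j\ge1$. Then
$$(r\partial_r)^2y_j=(\nu^2+\sigma_j-\lambda r^2)\,y_j.$$
For $j=0$, this Bessel equation has a basis of solutions $r^{\pm\nu}g_\pm(r^2)$, where $g_\pm$ are entire and $g_\pm(0)=1$. Since $\nu<1$, the spherical mean $\bar H$ of $H$ has the stated expansion.

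Let $j\ge1$. Because $H^-\in L^{\crit}$, there are radii $r_i\to0$ along which the spherical mean of $r^{\frac{n-2}{2}}H^-$ is bounded. From $|H|=H+2H^-$ we get
$$|y_j(r_i)|\le C_j\big(|y_0(r_i)|+1\big)=O(r_i^{-\nu}).$$
Fix a small $r_0>0$ with $|\lambda|r_0^2\le1$. On $(0,r_0]$ we have $\nu^2+\sigma_j-\lambda r^2\ge1$, so $r$ and $1/r$ are supersolutions of the equation for $y_j$. The maximum principle on $[r_i,r_0]$ gives
$$|y_j(r)|\le|y_j(r_0)|\,\frac{r}{r_0}+|y_j(r_i)|\,\frac{r_i}{r},$$
and the last term tends to $0$ as $i\to\infty$. By Parseval's identity, the quadratic mean of $H-\bar H$ on the sphere of radius $r$ is therefore $O(r^{2-\frac n2})$. Since $H-\bar H$ solves the same equation as $H$, interior estimates on rescaled annuli give the same bound for $|H-\bar H|+r|\nabla(H-\bar H)|$.
\end{proof}

\end{document}
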